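\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,urlcolor=blue,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Imm}{\operatorname{Imm}}
\newcommand{\Diffp}{\operatorname{Diff}^+(S^1)}
\newcommand{\hgrad}{\operatorname{hgrad}}
\newcommand{\Fl}{\operatorname{Fl}}
\newcommand{\Lie}{\mathcal L}
\newcommand{\F}{\mathcal F}
\newcommand{\la}{\lambda}
\newcommand{\Om}{\Omega}
\newcommand{\Th}{\Theta}

\title[Non-degeneracy of symplectic structures on space curves]
{A short proof of non-degeneracy for symplectic structures on the space of
space curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

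\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bauer, Ishida and Michor on the
symplectic structures that conformal factors induce on the shape space of space
curves. On each tangent space, their 2-form is a multiple of the
Marsden-Weinstein form pulled back by a rank-one perturbation of the identity.
This perturbation is either invertible or a projection, and these two
possibilities give the two cases of the theorem.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection*{Motivation and background:}
Closed oriented curves in $\R^3$, taken up to reparametrization, form a
symplectic space under the Marsden-Weinstein (MW) form~\cite{MW83}. This form
governs the motion of vortex filaments. Among recent developments are its
prequantization~\cite{CI25}, a version for polygons~\cite{GJC26} and an analogue
for compressible fluids~\cite{KMV26}.

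Bauer, Ishida and Michor~\cite{BIM} obtained further symplectic structures on
the same space from metrics used in shape analysis. For a metric conformal to
the $L^2$-metric, with factor $\la$, their construction multiplies the Liouville
form $\Th$ of the MW structure by $\la$ and sets $\Om^\la=-d(\la\Th)$. Their main
result \cite[Theorem 3.2]{BIM} says that $\Om^\la$ is symplectic on shape space
if the function
\[
\mu(c):=3\la(c)+d\la_c(c)
\]
does not vanish, and that for $\mu\equiv0$ it becomes so after two more
directions are divided out.

Their proof, the only one known to us, treats these cases by different methods.
In the first it tests a null vector against the fields $a\,c$ with
$a\in C^\infty(S^1)$, divides the circle according to whether $c\times c_\theta$
vanishes, and decomposes the null vector over the two pieces. In the second it
finds two null directions by calculation, writes $\la$ in a normal form
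involving the length $\ell$, and compares the hypersurfaces $\{\ell=1\}$ and
$\{\la=1\}$.

\subsection*{Main contributions:}
We derive both cases from the single identity
\[
\Om^\la_c(h,k)=\la(c)\,\Om_c(P_ch,P_ck),\qquad
P_ch:=h+\frac{d\la_c(h)}{3\la(c)}\,c,
\]
where $\Om=-d\Th$. Its proof takes one line. If $\mu(c)\ne0$, then $P_c$ is
invertible, and the kernel of $\Om^\la_c$ is that of $\Om_c$. If $\mu(c)=0$, then
$P_c$ is a projection onto a hyperplane, and it remains to restrict $\Om_c$ to
this hyperplane. No analysis along the curve is needed once the kernel of the MW
form is known, and no result of \cite{BIM} is used. The argument also shows that
$\mu(c)\neq0$ is necessary for non-degeneracy at $c$, and that the first case
does not require $\la$ to have an $L^2$-gradient, which is assumed in~\cite{BIM}.

The identity has two antecedents. First, it expresses that $\Om^\la$ is the
pullback of $\Om$ under $c\mapsto\la(c)^{1/3}c$. This map and its pullback
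already appear in \cite{BIM}, at the end of the proof of the second case, as a
map from $\{\ell=1\}$ to $\{\la=1\}$. Our observation is that its derivative,
taken on the whole tangent space and for arbitrary $\la$, determines the kernel
in both cases. Second, in finite dimensions it is well known that a positive
multiple $f\vartheta$ of a Liouville form with Liouville field $Z$ has
non-degenerate differential exactly where $f+df(Z)\neq0$; compare Cieliebak and
Eliashberg \cite[Chapter 12]{CE12}. There it can be read off from the top
exterior power, which is not available for spaces of curves.

\subsection*{Future directions:}
The identity relies on $\la(c)$ being a number. It does not cover weights that
vary along the curve, and we leave untouched the question of non-degeneracy for
the weight $1+\kappa^2$, raised in \cite[Section 5]{BIM}.

\subsection*{Structure of the article:}
Section~\ref{sec:setting} fixes the notation and recalls the MW form.
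Section~\ref{sec:conformal} contains the theorem and its proof.
Section~\ref{sec:consequences} applies the same identity to Hamiltonian vector
fields and to length weighted metrics.

\section{The Liouville form and the Marsden-Weinstein structure}
\label{sec:setting}

\subsection*{Parametrized curves and shape space}
Let $\Imm=\Imm(S^1,\R^3)$ be the open set of all $c\in C^\infty(S^1,\R^3)$ whose
derivative $c_\theta$ has no zeros, so that $T_c\Imm=C^\infty(S^1,\R^3)$. Shape
space is the orbifold $B_i=\Imm/\Diffp$, see~\cite{CMM91}, and a bar marks
objects induced on it. The tangent space to the $\Diffp$-orbit of $c$ is
\[
V_c=\{a\,c_\theta: a\in C^\infty(S^1)\}.
\]
We write $\ell(c)=\int|c_\theta|\,d\theta$ for the length and $I_c=c$ for the
scaling vector field.

\subsection*{The Marsden-Weinstein form}
Put
\[
\Th_c(h)=\int_{S^1}\det(c,c_\theta,h)\,d\theta,\qquad \Om=-d\Th .
\]
These are the forms $\Th^{\mathrm{id}}$ and
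$\Om^{\mathrm{id}}=3\Om^{\mathrm{MW}}$ of \cite{BIM}. Differentiating in $c$ and
integrating by parts gives the classical formula
\begin{equation}\label{eq:MW}
\Om_c(h,k)
=\int_{S^1}\Big(2\det(c_\theta,h,k)-\langle c,(h\times k)_\theta\rangle\Big)d\theta
=3\int_{S^1}\langle c_\theta\times h,k\rangle\,d\theta .
\end{equation}
Taking $k=c_\theta\times h$ and $k=c$, respectively, we find
\begin{equation}\label{eq:facts}
\ker\Om_c=V_c,\qquad \Om_c(h,c)=3\Th_c(h).
\end{equation}
For a $\Diffp$-invariant function $H$, we denote by $\hgrad^\Om H$ the vector
field $Y$ with $i_Y\Om=dH$ and $Y_c\perp c_\theta$ pointwise, if there is one.
It is unique by \eqref{eq:facts}, and it projects to the Hamiltonian vector
field of $\bar H$ on $(B_i,\bar\Om)$.

\subsection*{Forms on orbit spaces}
Let a group act on a manifold $M$, and let $N_c$ be the tangent space to the
orbit through $c$. Tangent vectors of the orbit space are elements of
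$T_cM/N_c$, identified under the action. Thus an invariant 2-form $\omega$ with
$N_c\subset\ker\omega_c$ for all $c$ induces a 2-form on the orbit space, and
the induced form is (weakly) non-degenerate at the orbit of $c$ precisely when
\[
\ker\omega_c=N_c .
\]
This is the criterion of \cite[Remark 2.8]{BIM}. In a chart given by a slice,
such as an orbifold chart of $B_i$, the induced form is the restriction of
$\omega$ to the slice. It is therefore smooth, and closed if $\omega$ is. As in
the main text of \cite{BIM}, \emph{symplectic} means closed and weakly
non-degenerate.

We use two standard facts about vector fields that have smooth flows
\cite[Sections 32 and 33]{KM97}: a smooth map relating two such fields
intertwines their flows, and the flow of $X$ preserves every form $\omega$ with
$\Lie_X\omega=0$.

\section{Non-degeneracy for conformal factors}\label{sec:conformal}

From now on $\la\colon\Imm\to\R_{>0}$ is smooth and $\Diffp$-invariant, so that
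$d\la_c$ vanishes on $V_c$. The 2-form induced by the conformal factor $\la$ is
$\Om^\la=-d(\la\Th)$. We set
\[
\mu=3\la+\Lie_I\la,\qquad P_ch=h+\frac{d\la_c(h)}{3\la(c)}\,c .
\]
The map $P_c$ is the identity on $\ker d\la_c\supset V_c$, and
$P_cc=\frac{\mu(c)}{3\la(c)}\,c$.

\begin{lemma}[Factorization of $\Om^\la$]\label{lem:key}
For all $c\in\Imm$ and $h,k\in T_c\Imm$,
\begin{equation}\label{eq:key}
\Om^\la_c(h,k)=\la(c)\,\Om_c(P_ch,P_ck).
\end{equation}
\end{lemma}

\begin{proof}
The product rule gives $\Om^\la=\la\Om+\Th\wedge d\la$. By \eqref{eq:facts} and
$\Om_c(c,c)=0$,
\[
\la(c)\,\Om_c(P_ch,P_ck)
=\la(c)\,\Om_c(h,k)+\Th_c(h)\,d\la_c(k)-\Th_c(k)\,d\la_c(h).\qedhere
\]
\end{proof}

We can now prove \cite[Theorem 3.2]{BIM}, which we state with the kernels made
explicit.

\begin{theorem}[Non-degeneracy of $\Om^\la$]\label{thm:main}
The form $\Om^\la=\la\Om+\Th\wedge d\la$ induces a closed 2-form $\bar\Om^\la$
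on $B_i$, and the following hold.
\begin{enumerate}[label=(\alph*)]
\item\label{case:a}
We have $\ker\Om^\la_c=V_c$ if and only if $\mu(c)\neq0$. In particular,
$\bar\Om^\la$ is symplectic if $\mu$ has no zeros.
\item\label{case:b}
Suppose that $\mu\equiv0$ and that $X=\hgrad^\Om\la$ exists, is smooth and has a
flow. Then $I$ and $X$ span an involutive sub-bundle $\F$ of rank two,
\[
\ker\Om^\la_c=V_c\oplus\F_c ,
\]
and $\Om^\la$ induces a non-degenerate 2-form on $\Imm/(\Diffp\times\F)$. If
moreover $\Lie_X\ell=0$, it also induces a non-degenerate 2-form on
$\{\bar c\in B_i:\bar\ell(\bar c)=1\}/\operatorname{span}(\bar X)$.
\end{enumerate}
\end{theorem}

\begin{remark}[The quotients in case \ref{case:b}]
As in \cite[Remark 3.3]{BIM}, $\Imm/(\Diffp\times\F)$ is the orbit space of the
group generated by the reparametrizations and the flows of $I$ and $X$. The last
quotient is the orbit space of the flow of $\bar X$. Neither here nor in
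\cite{BIM} is it asserted that these spaces admit slices.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The form $\Om^\la$ is exact, and it is $\Diffp$-invariant because $\la$ and $\Th$
are. Its kernel contains $V_c$ by \eqref{eq:key}. Hence it descends to $B_i$.

\smallskip
Case \ref{case:a}: If $\mu(c)\ne0$, then $P_c$ has the inverse
\begin{equation}\label{eq:inverse}
P_c^{-1}h=h-\frac{d\la_c(h)}{\mu(c)}\,c
\end{equation}
(the Sherman-Morrison formula), and \eqref{eq:key} gives
$\ker\Om^\la_c=P_c^{-1}(V_c)=V_c$. If $\mu(c)=0$, then $P_cc=0$, so
$c\in\ker\Om^\la_c$, while $c\notin V_c$ because $d\la_c(c)=-3\la(c)\neq0$.

\smallskip
Case \ref{case:b}: Now $P_c$ is the projection onto the hyperplane $\ker d\la_c$
along $\R c$. A linear form vanishes on this hyperplane exactly when it is a
multiple of $d\la_c=\Om_c(X_c,\cdot)$. So by \eqref{eq:key},
\[
h\in\ker\Om^\la_c
\iff \Om_c(P_ch,\cdot)\in\R\,\Om_c(X_c,\cdot)
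\iff P_ch\in V_c+\R X_c .
\]
Here $X_c\notin V_c$ since $d\la_c\ne0$, and $V_c+\R X_c\subset\ker d\la_c$ since
$d\la_c(X_c)=\Om_c(X_c,X_c)=0$. Therefore
\begin{equation}\label{eq:kernel}
\ker\Om^\la_c=V_c\oplus\R X_c\oplus\R c .
\end{equation}

To pass to the quotient, let $S(c)=r\,c\circ\varphi$ with $r>0$ and
$\varphi\in\Diffp$. Then $S^*\Th=r^3\Th$, and $S^*\la=r^{-3}\la$ because
$\partial_r\big(r^3\la(rc)\big)=r^2\mu(rc)=0$. So $S$ preserves $\Om^\la$. The
flow of $X$ preserves it too, as $\Lie_X\Om^\la=d\,i_X\Om^\la=0$. Since $S$ maps
normal fields to normal fields, pulling back $i_X\Om=d\la$ gives
$S^*X=r^{-6}X$. It follows that $[I,X]=-6X$, so $\F$ is involutive, and that
$S\circ\Fl^X_t=\Fl^X_{r^6t}\circ S$. The orbit of $c$ thus consists of the curves
$r\,\Fl^X_t(c)\circ\varphi$, and its tangent space is \eqref{eq:kernel}. Hence
the induced form is non-degenerate.

Finally, $\{\ell=1\}$ is transverse to the null direction $c$, because
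$d\ell_c(c)=\ell(c)$. The restriction of $\Om^\la$ to it therefore has kernel
$\ker\Om^\la_c\cap\ker d\ell_c$. If $\Lie_X\ell=0$, then the flow of $X$ preserves
$\{\ell=1\}$, and this kernel is $V_c\oplus\R X_c$, the tangent space to the
orbit under reparametrizations and that flow. This proves the last assertion.
\end{proof}

\begin{remark}[The hypothesis in case \ref{case:a}]
In \cite{BIM} the hypothesis reads ``$\mu\neq0$ on any open subset'', and the
proof there uses $\mu(c)\ne0$ at the curve considered. One could also read it as
saying only that $\{\mu\ne0\}$ is dense. Case \ref{case:a} covers this reading as
well: a continuous vector field $Y$ with $i_Y\Om^\la=0$ then satisfies
$c_\theta\times Y_c=0$ for a dense set of curves, hence for all of them, and so
projects to zero on $B_i$. Pointwise non-degeneracy, however, fails at every
zero of $\mu$.
\end{remark}

\section{Hamiltonian vector fields and length weighted metrics}
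\label{sec:consequences}

The proof of Theorem~\ref{thm:main} is complete, and we close with two further
uses of Lemma~\ref{lem:key}. The first recovers
\cite[Proposition 3.6(a)]{BIM}, whose formula is the normal component of the
field $Y$ below.

\begin{corollary}[Hamiltonian vector fields for $\Om^\la$]
Suppose that $\mu$ has no zeros, and let $H$ be a smooth $\Diffp$-invariant
function. If $X=\hgrad^\Om\la$ and $X_H=\hgrad^\Om H$ exist, then
$i_Y\Om^\la=dH$ for
\[
Y=\frac1\la\Big(X_H-\frac{dH(I)}{\mu}\,X-\frac{d\la(X_H)}{\mu}\,I\Big).
\]
\end{corollary}

\begin{proof}
Let $W=X_H-\mu^{-1}dH(I)\,X$. By \eqref{eq:inverse} and $d\la(X)=0$ we have
$i_W\Om=dH\circ P^{-1}$ and $\la Y=P^{-1}W$. Hence
$\Om^\la(Y,k)=\Om(W,Pk)=dH(k)$.
\end{proof}

The second concerns the factors $\la=\Phi(\ell)$ of \cite[Section 4]{BIM}, for
which $\mu=3\Phi(\ell)+\ell\,\Phi'(\ell)$.

\begin{corollary}[Length weighted structures]
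Let $\Phi\colon\R_{>0}\to\R_{>0}$ be smooth, suppose that $3\Phi(x)+x\Phi'(x)$
has no zeros, and put $\rho(x)=x\,\Phi(x)^{1/3}$. Then
$F(c)=\Phi(\ell(c))^{1/3}c$ induces a symplectomorphism from
$(B_i,\bar\Om^{\Phi(\ell)})$ onto the open subset
$\{\bar c:\bar\ell(\bar c)\in\rho(\R_{>0})\}$ of $(B_i,\bar\Om)$. For
$\Phi(x)=Cx^p$ with $p\neq-3$, this subset is all of $B_i$.
\end{corollary}

\begin{proof}
We have $dF_c=\la(c)^{1/3}P_c$, and $\Om_{F(c)}=\la(c)^{1/3}\Om_c$ by
\eqref{eq:MW}. So \eqref{eq:key} says that $F^*\Om=\Om^\la$. Since
$\rho'(x)=\frac13\Phi(x)^{-2/3}\big(3\Phi(x)+x\Phi'(x)\big)$ has no zeros, $\rho$
is a diffeomorphism onto an open interval, which is $\R_{>0}$ for the stated
powers. As $\ell\circ F=\rho\circ\ell$, the map $F$ has the smooth inverse
$c\mapsto\rho^{-1}(\ell(c))\,c/\ell(c)$ on $\{\ell\in\rho(\R_{>0})\}$. Both maps
commute with reparametrizations.
\end{proof}

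\end{document}
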